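\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\tn}[1]{\textnormal{#1}}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\refl}{ref}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Nodal fibres and MM modules]{Nodal fibres and maximal modifying modules for $cA_n$ singularities}
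\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Iyama and Wemyss that classifies the modifying generators, maximal modifying generators and cluster tilting modules of $k[[x,y,u,v]]/(uv-f(x,y))$. The field $k$ is arbitrary and the singularity need not be isolated.

The method is to restrict to the node $x=y=0$, where the trace form shows directly that an indecomposable modifying module has rank one. The proof uses only textbook commutative algebra. It needs no Kn\"orrer periodicity, class group computation, Calabi--Yau reduction, mutation or noncommutative resolutions.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $k$ be a field, let $S:=k[[x,y]]$ with maximal ideal $\m$, and let $f=f_1\cdots f_n$ be a product of $n\geq1$ prime elements of $S$, repetitions being allowed. Put
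\[
R:=S[[u,v]]/(uv-f).
\]
Reflexive $R$-modules with Cohen--Macaulay endomorphism ring are the algebraic counterparts of partial crepant resolutions of $\Spec R$. Iyama and Wemyss \cite{IW2} classified those that have a free summand, and the purpose of this paper is to give an elementary proof of their result.

The idea is to regard $\Spec R$ as a family of curves over $\Spec S$. Whatever $f$ is, the closed fibre is the node
\[
N:=R/\m R=k[[u,v]]/(uv).
\]
An element of $N$ is a pair of power series with the same constant term, so maps to $N$ are easy to write down. Moreover, any map from a maximal Cohen--Macaulay $R$-module to $N$ lifts to $R$. We lift two such maps. The first shows that the indecomposable modules in question have rank one, and the second identifies them with ideals $(u,a)$, where $a$ divides $f$.

\subsection{$cA_n$ Singularities}
Write $\CM R$ for the category of maximal Cohen--Macaulay (CM) $R$-modules, and $\refl R$ for the category of reflexive ones. The following notions are taken from \cite{IW1,IW2}.

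\begin{defin}
\tn{(1)} A module $M\in\refl R$ is \emph{modifying} if $\End_R(M)\in\CM R$. It is \emph{maximal modifying} (MM) if, in addition, $\add M$ contains every $X\in\refl R$ for which $M\oplus X$ is modifying. It is a \emph{generator} if $R\in\add M$.\\
\tn{(2)} A module $M\in\CM R$ is \emph{cluster tilting} (CT) if the modules $X\in\CM R$ with $\Hom_R(M,X)\in\CM R$ are exactly those in $\add M$.
\end{defin}

A \emph{flag} $\F$ is a chain $\emptyset\subsetneq I_1\subsetneq\dots\subsetneq I_m\subsetneq\{1,\dots,n\}$ with $m\geq0$. Writing $f_I:=\prod_{i\in I}f_i$, set
\[
T^\F:=R\oplus(u,f_{I_1})\oplus\dots\oplus(u,f_{I_m}).
\]
The flags with $m=n-1$ are those given by $I_j=\{\omega(1),\dots,\omega(j)\}$ for a permutation $\omega\in\mathfrak S_n$, and for these we write $T^\omega$ in place of $T^\F$. The theorem to be proved is \cite[5.1]{IW2}.

\begin{thm}\label{main}\tn{(=\ref{generators}, \ref{CT})}
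Let $M$ be a basic $R$-module.\\
\tn{(1)} $M$ is a modifying generator if and only if $M\cong T^\F$ for some flag $\F$.\\
\tn{(2)} $M$ is an MM generator if and only if $M\cong T^\omega$ for some $\omega\in\mathfrak S_n$.\\
\tn{(3)} If some $f_i$ lies in $\m^2$, then $R$ has no CT module. Otherwise, $M$ is CT if and only if $M\cong T^\omega$ for some $\omega\in\mathfrak S_n$.
\end{thm}

The central step does not require a generator.

\begin{thm}\tn{(=\ref{rank one})}
An indecomposable modifying $R$-module has rank one.
\end{thm}

As a consequence, the same proof describes all modifying $R$-modules (\ref{all}). With small changes it also applies when $S$ is any complete regular local ring (\ref{general}).

\subsection{Earlier Proofs}
For reduced $f$, and under restrictions on $k$, results of this kind are due to Burban--Iyama--Keller--Reiten \cite{BIKR} and Dao--Huneke \cite{DH}. The proof of \ref{main} in \cite{IW2} first develops Calabi--Yau reduction for non-isolated singularities. It then shows that $T^\omega$ is MM by combining this with Kn\"orrer periodicity, a Grothendieck group calculation and a theorem of Dao \cite{Dao}. Finally it rules out other MM generators by tilting mutation. Over $\mathbb C$ there is also an approach through minimal models \cite{Wem}.

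The closest work to the present paper is \cite[\S4]{DH}, together with the recent paper of Tomonaga \cite{Tom}, which classifies all modifying modules for an arbitrary complete regular local ring $S$. We keep their plan: bound the rank, list the modules of rank one, then compare them in pairs. The simplification lies in how each step is carried out.

\begin{itemize}
\item \emph{The rank.} In \cite[4.3]{DH}, \cite[5.24]{IW2} and \cite[\S7]{Tom}, following \cite[Appendix A]{VdB}, one cuts down to a surface by suitably chosen hyperplanes, compares endomorphism rings, and invokes the classification of CM modules on the surface. In \cite{DH,Tom} this classification comes from Kn\"orrer periodicity. Here these steps are replaced by lifting one matrix coefficient (\ref{rank one}).
\item \emph{Modules of rank one.} Both \cite{DH} and \cite{Tom} pass through the class group of $R$. Here a non-free CM module of rank one is seen directly to be the ideal of a section of $\Spec R\to\Spec S$ (\ref{section}), and one exact sequence compares two such modules (\ref{pairs}).
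\item \emph{CT modules.} In \cite{Tom}, part (3) is deduced from a criterion for noncommutative crepant resolutions and from their relation to CT modules \cite{IW1}. Here we check the definition (\ref{CT}).
\end{itemize}

The statements proved below are therefore known. What is new, as far as we are aware, is the proof, and in particular the arguments on the node in \ref{rank one} and in Step 3 of \ref{CT}. Older ideas are credited where they are used.

\medskip
\noindent{\bf Conventions.}
The \emph{additive closure} $\add M$ consists of the summands of the modules $M^s$, and $M$ is \emph{basic} if it is finitely generated and no indecomposable summand is repeated. We put $X^*:=\Hom_R(X,R)$. The zero module counts as CM, with infinite depth, and a free summand always means a non-zero one.

The ring $R$ is a complete local hypersurface of dimension three, hence Gorenstein. Differentiating $uv-f$ in $u$ and $v$ shows that $R$ is regular outside $V(u,v)$, which has codimension two. So $R$ is a normal domain, and we write $Q$ for its fraction field. Besides the depth lemma and the freeness of CM modules over a regular local ring, we use the following standard facts.
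\begin{itemize}
\item If $X\in\CM R$, then $X$ is reflexive, $X^*\in\CM R$ and $\Ext^{i}_R(X,R)=0$ for $i>0$ \cite[3.3.10]{BH}.
\item A reflexive module satisfies Serre's condition $(S_2)$ and is the intersection of its localizations at the primes of height one, and $\refl R$ is closed under $\Hom_R$ \cite[1.4.1]{BH}, \cite[VII.4]{Bou}. Thus isomorphisms in $\refl R$ can be checked in height one. In particular, if $I\in\refl R$ has rank one, then $\Hom_R(I,-)$ is an $R$-linear autoequivalence of $\refl R$ that sends $I$ to $R$, with inverse $(I\otimes_R-)^{**}$.
\item Since $R$ is complete, a finitely generated indecomposable module has a local endomorphism ring, and the Krull--Schmidt theorem holds \cite[Chapter 1]{LW}.
\end{itemize}

\section{Reduction to the Node}

In this section we restrict modules to the closed fibre, and use this to bound the rank. Write $\ov X:=X/\m X$. We view $N=\ov R$ inside its normalization $\tN$, so that
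\begin{equation}\label{node}
N=\{(p,q)\in\tN\mid p(0)=q(0)\},\qquad \tN:=k[[u]]\times k[[v]].
\end{equation}
The maximal ideal of $N$ is $\n=uk[[u]]\times vk[[v]]$. It is also an ideal of $\tN$, and $\n\cong\tN$.

The two branches of the node correspond to the primes $\p_1:=\m R+(v)$ and $\p_2:=\m R+(u)$ of $R$. Neither contains both $u$ and $v$, so each $R_{\p_i}$ is regular of dimension two. Hence
\begin{equation}\label{free}
X_{\p_1}\text{ and }X_{\p_2}\text{ are free for every }X\in\refl R.
\end{equation}

\subsection{Fibres of CM Modules}
The second part of the next lemma is a form of an observation of Bass \cite[\S7]{Bass}.

\begin{lemma}\label{fibre}
Let $X\in\CM R$ have rank $r$.\\
\tn{(1)} Every $R$-linear map $X\to N$ lifts to a map $X\to R$.\\
\tn{(2)} If $X$ has no free summand, then $\ov X\cong k[[u]]^r\oplus k[[v]]^r$.
\end{lemma}
\begin{proof}
Since $\dim N=1$, the sequence $x,y$ is part of a system of parameters of $R$, and so is regular on every non-zero CM module.\\
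(1) The Koszul complex gives a finite free resolution of $\m R$. Since $\Ext^i_R(X,R)=0$ for $i>0$, it follows that $\Ext^1_R(X,\m R)=0$.\\
(2) Dualizing a surjection $R^s\to X^*$ gives an exact sequence $0\to X\to R^s\to Y\to0$ with $Y\in\CM R$. Thus
\[
0\to\ov X\to N^s\to\ov Y\to0
\]
is exact, and $\ov Y$ has positive depth. None of the $s$ coordinate maps $X\to R$ is surjective, so $\ov X$ lies in $\n^{\oplus s}$, and hence so does $\tN\ov X$. Now $\tN\ov X/\ov X$ is a submodule of $\ov Y$ killed by $\n$, so it is zero. Therefore $\ov X$ is an $\tN$-submodule of $\tN^s$, and so is the sum of a free $k[[u]]$-module and a free $k[[v]]$-module. Both have rank $r$, by \eqref{free}.
\end{proof}

\subsection{The Trace Form}
Let $M\in\refl R$ and $\Lambda:=\End_R(M)$. At each prime of height one, $M$ is free and $\Lambda$ is a matrix ring. Hence the trace on $\End_Q(Q\otimes_RM)$ takes $\Lambda$ into $R$, and it induces an isomorphism
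\begin{equation}\label{trace}
\Lambda\xrightarrow{\ \sim\ }\Lambda^*,\qquad e\mapsto\bigl(\lambda\mapsto\tr(e\lambda)\bigr).
\end{equation}
This self-duality is classical; see \cite{Aus} and \cite[\S2]{IR}. Combined with \ref{fibre}(1), it gives the main result of the section.

\begin{thm}\label{rank one}
An indecomposable modifying $R$-module $M$ has rank one.
\end{thm}
\begin{proof}
Let $r$ be the rank of $M$. The ring $\Lambda=\End_R(M)$ is local, so it has a unique simple module $W$. For $i=1,2$, let $L_i$ be the quotient of $M/\p_iM$ by its torsion over the discrete valuation ring $R/\p_i$. By \eqref{free}, $L_i$ is free of rank $r$ over this ring. A choice of bases therefore gives homomorphisms of $R$-algebras
\[
\rho_1\colon\Lambda\to\mathrm M_r(k[[u]]),\qquad\rho_2\colon\Lambda\to\mathrm M_r(k[[v]]).
\]
Since $\Lambda_{\p_1}$ is the full endomorphism ring of the free module $M_{\p_1}$, the image of $\rho_1$ spans $\mathrm M_r(k((u)))$ over $k((u))$.

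We choose the bases as follows. Each $L_i/(u,v)L_i$ is a non-zero $\Lambda$-module of finite length, so it contains a copy of $W$. Fix one $k$-basis $w_1,w_2,\dots$ of $W$. For each $i$, extend it to a basis of $L_i/(u,v)L_i$, and lift that to a basis of $L_i$. Then for every $\lambda\in\Lambda$, the top left entries of $\rho_1(\lambda)$ and $\rho_2(\lambda)$ have the same constant term, namely the coefficient of $w_1$ in $\lambda w_1\in W$. By \eqref{node}, we obtain an $R$-linear map
\[
\Lambda\to N,\qquad\lambda\mapsto\bigl(\rho_1(\lambda)_{11},\ \rho_2(\lambda)_{11}\bigr).
\]

Since $\Lambda\in\CM R$, this map lifts to $R$ by \ref{fibre}(1). By \eqref{trace}, the lift is $\lambda\mapsto\tr(e\lambda)$ for some $e\in\Lambda$. Computing the trace in a basis of $M_{\p_1}$ and reducing modulo $\p_1$ gives
\[
\tr\bigl(\rho_1(e)\rho_1(\lambda)\bigr)=\rho_1(\lambda)_{11}\qquad\text{for all }\lambda\in\Lambda.
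\]
As the matrices $\rho_1(\lambda)$ span, $\rho_1(e)$ is the matrix unit $E_{11}$. But $\Lambda$ is local, so $e$ or $1-e$ is invertible. Hence $E_{11}$ or $1-E_{11}$ is invertible, which forces $r=1$.
\end{proof}

\section{Modules of Rank One}\label{rank one section}

In this section we list the CM modules of rank one and compute the homomorphisms between them. Divisors of $f$ are always taken in $S$.

\subsection{Ideals of Sections}
The following description is familiar from the study of families of nodal curves; see \cite{Fal,Knu}. It has a quick proof from \ref{fibre}.

\begin{prop}\label{section}
If $X\in\CM R$ has rank one, then $X\cong(u,a)$ for some divisor $a$ of $f$.
\end{prop}
\begin{proof}
If $X$ is free, take $a=1$. Otherwise $\ov X\cong\tN\cong\n$ by \ref{fibre}(2), and by \ref{fibre}(1) the composite $X\twoheadrightarrow\n\subset N$ lifts to a map $X\to R$. This map is non-zero, hence injective. So $X$ is isomorphic to an ideal $I$ with $R/(I+\m R)=k$.

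Since $S$ is complete, the last equality implies that $S\to R/I$ is surjective \cite[8.4]{Mat}. It is then bijective, because $S$ is a two-dimensional domain and $R/I$ has depth at least two. Let $b,a\in\m$ correspond to the classes of $u,v$ respectively. Then $ab=f$ and $I=(u-b,v-a)$. Finally, the identity $u(v-a)=-a(u-b)$ gives $uI=(u-b)\cdot(u,a)$, so $I\cong(u,a)$.
\end{proof}

\subsection{Transition Matrices and Hom-Sets}
No prime of height one contains both $u$ and $v$, so every $X\in\refl R$ is the intersection of its localizations $X_u:=X[u^{-1}]$ and $X_v:=X[v^{-1}]$. This suggests describing modules by transition matrices. For an invertible $r\times r$ matrix $A$ over the fraction field of $S$, put
\[
T(A):=R_u^r\cap AR_v^r\subset Q^r.
\]
Since $f=uv$, we have $T(fA)=uT(A)\cong T(A)$. When $A$ comes from a matrix factorization of $f$, this recovers a construction of Kn\"orrer \cite{Kno}. We do not need his periodicity theorem.

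\begin{lemma}\label{T}
Let $A,B$ be $r\times r$ matrices over $S$ with $AB=f\cdot1_r$.\\
\tn{(1)} $T(A)=uR^r+AR^r$, and this module is CM. In particular, $T(a)=(u,a)$ for each divisor $a$ of $f$.\\
\tn{(2)} $\Hom_R(T(a),T(A))\cong T(a^{-1}A)\cong T(fa^{-1}A)$ for each divisor $a$ of $f$.\\
\tn{(3)} If all entries of $A$ and $B$ lie in $\m$, then $T(A)$ has no free summand.
\end{lemma}
\begin{proof}
(1) Let $X:=uR^r+AR^r$. Since $R/(u)=S[[v]]/(f)$ and $AB=f\cdot1_r$, the quotient $R^r/X$ is the cokernel of the injective map $A\colon S[[v]]^r\to S[[v]]^r$. It therefore has depth at least two, and so $X\in\CM R$. Clearly $X_u=R_u^r$, and $X_v=AR_v^r$ because $u\cdot1_r=v^{-1}AB$. Hence $X=X_u\cap X_v=T(A)$.\\
(2) A homomorphism is the same as a vector $q\in Q^r$ with $T(a)q\subset T(A)$. This inclusion can be tested after inverting $u$ and after inverting $v$, where it reads $q\in R_u^r$ and $aq\in AR_v^r$ respectively.\\
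(3) By (1), $T(A)$ is generated by the columns of $u\cdot1_r$ and of $A$. The identities $v(u\cdot1_r)=AB$ and $uA=(u\cdot1_r)A$ show that, modulo $\m T(A)$, each of these generators is killed by $v$ or by $u$. So no map $T(A)\to N$ sends one of them to a unit, and there is no surjection $T(A)\to R$.
\end{proof}

\begin{prop}\label{pairs}
Let $a,b$ be divisors of $f$. Then $\Hom_R(T(a),T(b))\in\CM R$ if and only if one of $a,b$ divides the other.
\end{prop}
\begin{proof}
By \ref{T}(2) the module in question is $T(b/a)$, so we may cancel common factors and assume that $a$ and $b$ are coprime. By \ref{T}(1), and its analogue with $u$ and $v$ exchanged, the ideals $(u,b)=R_u\cap bR_v$ and $(v,a)=aR_u\cap R_v$ are CM. Their intersection is $aR_u\cap bR_v=aT(b/a)$, so there is an exact sequence
\[
0\to T(b/a)\to(u,b)\oplus(v,a)\to R\to S/(a,b)\to0.
\]
If $a$ or $b$ is a unit, then the last term vanishes, the sequence splits, and $T(b/a)$ is CM. Otherwise $S/(a,b)$ is non-zero of depth zero. The depth lemma then shows that $T(b/a)$ has depth two, so it is not CM.
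\end{proof}

\section{The Classification}\label{classification section}

We now deduce \ref{main}, and then record two extensions.

\subsection{Modifying and MM Generators}

\begin{thm}\label{generators}
Let $M$ be a basic $R$-module.\\
\tn{(1)} $M$ is a modifying generator if and only if $M\cong T^\F$ for some flag $\F$.\\
\tn{(2)} $M$ is an MM generator if and only if $M\cong T^\omega$ for some $\omega\in\mathfrak S_n$.
\end{thm}
\begin{proof}
(1) The generator $T^\F$ is modifying by \ref{T}(1) and \ref{pairs}. It is also basic. Indeed, with $I_0:=\emptyset$ and $0\leq i<j\leq m$, the module $\Hom_R(T(f_{I_i}),T(f_{I_j}))\cong T(f_{I_j\setminus I_i})$ is not free by \ref{T}(3), whereas $\End_R(T(f_{I_i}))=R$.

Conversely, let $M$ be a modifying generator. Then $M\cong\Hom_R(R,M)$ is a summand of $\End_R(M)$, so it is CM. Its indecomposable summands are modifying, so by \ref{rank one} and \ref{section}
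\[
M\cong R\oplus(u,a_1)\oplus\dots\oplus(u,a_m)
\]
for some divisors $a_j$ of $f$. By \ref{pairs}, we can number them so that $a_1\mid a_2\mid\dots\mid a_m$. Since $M$ is basic and $(u,1)\cong R\cong(u,f)$, no two of $1,a_1,\dots,a_m,f$ are associates. Hence there is a flag with $a_j=f_{I_j}$ up to units.\\
(2) By (1), a modifying generator has at most $n$ indecomposable summands up to isomorphism. The module $T^\omega$ has exactly $n$, so it is MM. A flag $\F$ with $m<n-1$ can be refined. Then $T^\F$ is a proper summand of a basic modifying module, so it is not MM.
\end{proof}

\subsection{CT Modules}
The test module in Step 2 below comes from a non-free CM module over a singular branch of $f$, an idea that appears in \cite[\S4]{DH}.

\begin{thm}\label{CT}
If some $f_i$ lies in $\m^2$, then $R$ has no CT module. Otherwise, a basic module is CT if and only if it is isomorphic to some $T^\omega$.
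\end{thm}
\begin{proof}
\emph{Step 1:} Any CT module $M$ is an MM generator. Indeed, it is modifying since $M\in\add M$, and it is a generator since $M^*\in\CM R$. If $M\oplus X$ is modifying, then $X\cong\Hom_R(R,X)$ and $\Hom_R(M,X)$ are CM, so $X\in\add M$.

By \ref{generators}, it remains to show that $T^\omega$ is CT if and only if no $f_i$ lies in $\m^2$. Renumber the $f_i$ so that $\omega$ is the identity. For $0\leq j\leq n$ put $g_j:=f_1\cdots f_j$ and $T_j:=(u,g_j)$, so that
\[
R=T_0\supset T_1\supset\dots\supset T_n=uR,\qquad T^\omega=T_0\oplus\dots\oplus T_{n-1}.
\]

\noindent\emph{Step 2:} Suppose that $f_j\in\m^2$, say $f_j=xp+yq$ with $p,q\in\m$. Then
\[
C:=\begin{pmatrix}x&-q\\y&p\end{pmatrix}\qquad\text{and}\qquad f_jC^{-1}=\begin{pmatrix}p&q\\-y&x\end{pmatrix}
\]
have entries in $\m$. So by \ref{T}, for every divisor $c$ of $f/f_j$ the module $T(cC)$ is CM and has no free summand. Let $X:=T(g_{j-1}C)$. By \ref{T}(2),
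\[
\Hom_R(T_i,X)\cong T(cC),\qquad\text{where }c=\begin{cases}g_{j-1}/g_i&\text{if }i<j,\\ fg_{j-1}/g_i&\text{if }i\geq j,\end{cases}
\]
and in both cases $c$ divides $f/f_j$. Thus $X$ and $\Hom_R(T^\omega,X)$ are CM. However, no $T_i$ is a summand of $X$, since $\Hom_R(T_i,X)$ has no free summand. Hence $T^\omega$ is not CT.

\smallskip
\noindent\emph{Step 3:} Suppose that no $f_j$ lies in $\m^2$. Let $X\in\CM R$ be indecomposable of rank $r$, with $\Hom_R(T^\omega,X)\in\CM R$. Since $T^\omega$ is CM and modifying, we need only show that $X\cong T_j$ for some $j$. The modules $X_j:=\Hom_R(T_j,X)$ are CM, and they form a chain
\[
X=X_0\subset X_1\subset\dots\subset X_n=u^{-1}X
\]
in $Q\otimes_RX$. If some $X_j$ has a free summand, then $T_j$ is a summand of $(T_j\otimes_RX_j)^{**}\cong X$, and we are done. So assume that none does. By \ref{fibre}(2),
\[
\ov{X_j}=U_j\oplus V_j,\qquad U_j\cong k[[u]]^r,\quad V_j\cong k[[v]]^r.
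\]
Here $U_j$ and $V_j$ are the kernels of multiplication by $v$ and by $u$, so the maps $\ov{X_{j-1}}\to\ov{X_j}$ respect these decompositions.

The quotient $Y_j:=X_j/X_{j-1}$ has depth at least two. Since $(u,f_j)T_{j-1}\subset T_j$, it is a module over $R/(u,f_j)=(S/(f_j))[[v]]$. This ring is regular of dimension two, because $f_j\notin\m^2$. Hence $Y_j$ is free over it, and so $\ov{Y_j}$ is free over $k[[v]]$. The cokernel of $U_{j-1}\to U_j$ is a summand of $\ov{Y_j}$ killed by $v$, so it vanishes.

It follows that the composite $U_0\to U_n$ is surjective. But under the isomorphism $u\colon X_n\to X_0$, this composite becomes multiplication by $u$ on $U_0\cong k[[u]]^r$. This is a contradiction.
\end{proof}

This completes the proof of \ref{main}.

\subsection{MM Modules and Other Base Rings}
Since \ref{rank one} applies to all modifying modules, the twisting argument of \cite[5.22]{IW2} removes the restriction to generators. The result is due to \cite[\S5.3]{IW2} for $k=\mathbb C$, and to \cite{Tom} in general.

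\begin{cor}\label{all}
A non-zero basic $R$-module is modifying if and only if it is isomorphic to $(I\otimes_RT^\F)^{**}$ for some flag $\F$ and some $I\in\refl R$ of rank one. Such a module is MM if and only if $\F$ has $n-1$ members.
\end{cor}
\begin{proof}
The $R$-linear autoequivalences $(I\otimes_R-)^{**}$ and $\Hom_R(I,-)$ of $\refl R$ preserve the properties of being basic, modifying and MM. By \ref{rank one}, a non-zero modifying module $M$ has a summand $I$ of rank one, and then $\Hom_R(I,M)$ is a generator. Now apply \ref{generators}.
\end{proof}

The closed fibre is a node whatever the dimension of $S$, so the proof also reaches the setting of \cite{Tom}.

\begin{thm}\label{general}
Both \ref{main} and \ref{all} hold when $(S,\m,k)$ is any complete regular local ring of dimension $d\geq1$.
\end{thm}
\begin{proof}
We have not used that $S$ contains a field. Replace $x,y$ by a regular system of parameters, and add $d-2$ to each depth and Krull dimension in \S\ref{rank one section} and \S\ref{classification section}. Two further points need attention.

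First, $R_{\p_i}$ is now regular of dimension $d$, so \eqref{free} can fail. However, it was applied only to CM modules and to modifying modules. For CM modules it still holds, and this suffices for \ref{main}. For modifying modules it follows from a theorem of Auslander and Goldman \cite[4.4]{AG}: over a regular local ring, a reflexive module whose endomorphism ring is free is itself free.

Second, for $f_j\in\m^2$, Step 2 of \ref{CT} needs square matrices $C,D$ with entries in $\m$ and $CD=DC=f_j\cdot1$. Write $f_j$ as a sum of products $st$ with $s,t\in\m$, and induct on the number of terms. For one term take $C=s$ and $D=t$. If $CD=DC=h\cdot1$, then the block matrices
\[
\begin{pmatrix}C&-t\cdot1\\s\cdot1&D\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}D&t\cdot1\\-s\cdot1&C\end{pmatrix}
\]
have product $(h+st)\cdot1$ in either order.
\end{proof}

\end{document}
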